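\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\oO}{\mathrm{O}}
\newcommand{\oU}{\mathrm{U}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\bU}{\breve{\mathrm{U}}}
\newcommand{\oUs}{\mathrm{U}_{\mathrm s}}
\newcommand{\bUs}{\breve{\mathrm{U}}_{\mathrm s}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\sqrt{-1}}
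\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicity one by a trace identity]{Archimedean multiplicity one theorems by a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E30, 22E46 (Primary)}
\keywords{Classical groups, Jacobi groups, multiplicity one, generalized functions, Weyl algebra}

\begin{abstract}
Let $G$ be a real or complex general linear, unitary, orthogonal or special orthogonal group and $G'$ the standard subgroup of the same type in one dimension less, or let $G$ be a Jacobi group with reductive part $G'$. Sun and Zhu proved that all $G'$-invariant generalized functions on $G$ are fixed by a certain anti-automorphism, and deduced that restriction from $G$ to $G'$ is multiplicity free. We give a simpler proof, valid for all these pairs. The analysis of nilpotent orbits is replaced by the fact that one commutator, acting on one finite dimensional space, has trace zero.
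\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Let $G'\subset G$ be either one of the standard inclusions of classical groups
\begin{equation}\label{classical}
\begin{gathered}
 \GL_n(\K)\subset\GL_{n+1}(\K),\qquad \oU(p,q)\subset\oU(p,q+1),\\
 \oO(p,q)\subset\oO(p,q+1),\qquad \oO_n(\C)\subset\oO_{n+1}(\C),\\
 \SO(p,q)\subset\SO(p,q+1),\qquad \SO_n(\C)\subset\SO_{n+1}(\C),
\end{gathered}
\end{equation}
or the inclusion of the first factor in one of the Jacobi groups
\begin{equation}\label{jacobi}
 \GL_n(\K)\ltimes\oH_{2n+1}(\K),\quad
 \oU(p,q)\ltimes\oH_{2p+2q+1}(\R),\quad
 \Sp_{2n}(\K)\ltimes\oH_{2n+1}(\K).
\end{equation}
Here $\K$ is $\R$ or $\C$, the integers $n,p,q$ are nonnegative, and $\oH$ denotes a Heisenberg group (see Section \ref{sec:proofA}). Our purpose is to give a simpler proof of the following theorem of Sun and Zhu \cite{SZ12}.

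\begin{introtheorem}\label{thmA}
For each of these pairs there is a real algebraic anti-automorphism $\sigma$ of $G$, with $\sigma(G')=G'$, which fixes every generalized function on $G$ that is invariant under conjugation by $G'$.
\end{introtheorem}

The multiplicity one theorems follow from Theorem \ref{thmA} through the Gelfand--Kazhdan criterion. Recall that a Casselman--Wallach representation of a real reductive group is a smooth Fr\'echet representation of moderate growth whose Harish-Chandra module has finite length.

\begin{introtheorem}\label{thmB}
Let $(G,G')$ be a pair in \eqref{classical}, and let $\pi$ and $\pi'$ be irreducible Casselman--Wallach representations of $G$ and $G'$. Up to a scalar, $\pi\times\pi'$ carries at most one nonzero $G'$-invariant continuous bilinear form.
\end{introtheorem}

For a Jacobi group, fix a nontrivial unitary character $\psi$ of the center of the Heisenberg group. A Casselman--Wallach $\psi$-representation is the completed tensor product of a smooth oscillator representation attached to $\psi$ with a genuine Casselman--Wallach representation of the corresponding double cover of $G'$; see \cite{Su12b}.

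\begin{introtheorem}\label{thmC}
The conclusion of Theorem \ref{thmB} also holds when $G$ is a group in \eqref{jacobi}, $\pi$ is an irreducible Casselman--Wallach $\psi$-representation of $G$, and $\pi'$ is an irreducible Casselman--Wallach representation of $G'$.
\end{introtheorem}

Indeed, \cite[Corollary 2.5]{SZ11} and \cite[Corollary D]{Su12b} state that Theorems \ref{thmB} and \ref{thmC}, respectively, hold as soon as some Nash anti-automorphism of $G$ preserving $G'$ fixes all $G'$-invariant tempered generalized functions on $G$.

The $p$-adic versions of these results are due to Aizenbud, Gourevitch, Rallis and Schiffmann \cite{AGRS}, to Waldspurger \cite{Wa} for special orthogonal groups, and to Sun \cite{Su12a} for Jacobi groups. Archimedean general linear groups were treated independently of \cite{SZ12} by Aizenbud and Gourevitch \cite{AG09b}; see also \cite{Ai}. These proofs begin with a descent to generalized functions supported in a null cone. The difficulty is to show that the latter vanish, and this is done one nilpotent orbit at a time. For the distinguished orbits, \cite{SZ12} uses their classification, transverse slices, a rigidity theorem for Fourier transforms on unions of isotropic subspaces, and estimates for eigenvalues of Euler vector fields. For the other orbits it uses the theory of metrically proper submanifolds. The proof in \cite{AG09b} relies on the integrability theorem for singular supports and on a study of coisotropic varieties over the orbits.

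We keep the descent and replace all of the orbit analysis by two short steps. Let $\fg$ be the complexified classical Lie algebra, $V=\C^n$ its standard representation, and $f$ a generalized function that survives the descent. Let $M$ be the module generated by $f$ over the Weyl algebra. First, the support conditions and a lemma on matrices show that $M^\fg$ and $(M\otimes V)^\fg$ are finite dimensional (Section \ref{sec:finite}). Second, the matrix $\bx$ of coordinates on the Lie algebra and the matrix $\by$ of partial derivatives act on $(M\otimes V)^\fg$, and a direct computation (Section \ref{sec:trace}) gives
\[
 0=\Tr\,[\by,\bx]=n\dim M^\fg+c\,\dim(M\otimes V)^\fg,\qquad c\in\{1,\,1-\tfrac1n\}.
\]
As $f\in M^\fg$, we get $f=0$. The argument is the same for all types and for both fields. Besides textbook distribution theory and classical invariant theory, the proof of Theorem \ref{thmA} quotes only the general passage from tempered to arbitrary generalized functions \cite[Theorem 4.0.2]{AG09a}, which \cite{SZ12} uses as well.

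Sections \ref{sec:formulation}, \ref{sec:reduction} and \ref{sec:proofA} contain no essentially new idea. They follow \cite{AGRS,SZ12,Wa}, and \cite{vD,Su12a} for Jacobi groups, and are written out so that the proof is complete in all cases. Characteristic varieties were brought to this problem in \cite{AG09b}. Taking the trace of a moment map equation is a familiar device for deformed preprojective algebras \cite{CBH}. For $\fg=\mathfrak{gl}_n$, Proposition \ref{trace} is closely related to Losev's determination of the quantized Gieseker varieties that have finite dimensional representations (\cite{Lo}, \cite[Theorem 1.1]{EKLS}). A general vanishing theorem of similar flavor, for invariants of $D$-modules with unstable singular support, was proved by McGerty and Nevins \cite{MN} using Kirwan--Ness strata. We use neither result. What we believe to be new is the reduction of Theorem \ref{thmA} to the trace identity above.

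\section{A uniform formulation}\label{sec:formulation}

We write $C^{-\infty}(Y)$ for the space of generalized functions on a manifold $Y$, and $C^{-\xi}(Y)$ for the tempered ones when $Y$ is a real vector space. Suppose that a Lie group $\Gamma$ acts on $Y$ and that $\chi:\Gamma\to\{\pm1\}$ is a surjective character. A subscript $\chi$ indicates the subspace where $f(\gamma\cdot y)=\chi(\gamma)f(y)$ for all $\gamma\in\Gamma$. Thus $C^{-\infty}_\chi(Y)=0$ if and only if every $\ker\chi$-invariant generalized function on $Y$ is $\Gamma$-invariant. We need two standard facts.

\begin{lem}\label{param}
Assume that $C^{-\infty}_\chi(Y)=0$.
\begin{enumerate}
\item[(a)] If $\Gamma$ acts trivially on a manifold $T$, then $C^{-\infty}_\chi(Y\times T)=0$.
\item[(b)] If $J:Y\to\R$ is smooth and $\Gamma$-invariant, then $C^{-\infty}_\chi(\{J\neq0\})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), integrate against test densities on $T$. For (b), multiply by $\phi\circ J$, where $\phi\in C_c^\infty(\R\setminus\{0\})$ is arbitrary, and extend by zero.
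\end{proof}

\begin{lem}\label{slice}
Let a closed subgroup $\Gamma'\subset\Gamma$ act on a manifold $Y'$, and let $\iota:Y'\to Y$ be a smooth $\Gamma'$-equivariant map such that $(\gamma,y)\mapsto\gamma\cdot\iota(y)$ is a submersion $\Gamma\times Y'\to Y$. If $C^{-\infty}_{\chi|_{\Gamma'}}(Y')=0$, then every $f\in C^{-\infty}_\chi(Y)$ vanishes on the image of this submersion.
\end{lem}

\begin{proof}
The pull back of $f$ has the form $\chi\otimes f'$ with $f'\in C^{-\infty}_{\chi|_{\Gamma'}}(Y')$.
\end{proof}

We now recall the setting of \cite{SZ12}. Let $A$ be a finite product of copies of $\R$ and $\C$, with an $\R$-algebra involution $\tau$, and let $\epsilon=\pm1$. Let $E$ be an $\epsilon$-Hermitian $A$-module. This means that $E$ is finitely generated and has a nondegenerate biadditive form $\la\,,\ra:E\times E\to A$ which is $A$-linear in the first variable and satisfies $\la u,v\ra=\epsilon\la v,u\ra^\tau$. Its isometry group is $\oU(E)$, with Lie algebra $\fu(E)$. The extended group $\bU(E)\subset\GL_\R(E)\times\{\pm1\}$ of \cite{MVW} consists of the pairs $(g,1)$ with $g\in\oU(E)$, and the pairs $(g,-1)$ with
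\[
 \la gu,gv\ra=\la v,u\ra,\qquad u,v\in E.
\]
In the second case $g$ is $\tau$-linear. From now on $\chi(g,\delta):=\delta$. The group $\bU(E)$ acts on $\oU(E)$, $\fu(E)$ and $E$, respectively, by
\[
 (g,\delta)\cdot x=gx^\delta g^{-1},\qquad
 (g,\delta)\cdot x=\delta gxg^{-1},\qquad
 (g,\delta)\cdot v=\delta gv.
\]

Call $A$ \emph{simple} if it is a field, or a product of two fields interchanged by $\tau$. In this case the fixed algebra $\K$ of $\tau$ is $\R$ or $\C$, and $E$ is free over $A$, of rank $n$ say. If $\tau$ is trivial, we say that $E$ is of \emph{orthogonal} or \emph{symplectic} type according as $\epsilon=1$ or $-1$. Otherwise $E$ is of \emph{unitary} type; this includes the general linear groups. Put
\[
 \fz:=\{a\in A\mid a^\tau=-a\}.
\]
The nonzero elements of $\fz$ are invertible. In the unitary type, multiplying the form by one of them changes the sign of $\epsilon$ and leaves the groups and their actions unchanged. So in Sections \ref{sec:trace} and \ref{sec:finite}, and in the proof of Theorem \ref{liealg}, we take $\epsilon=1$ for this type.

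To include special orthogonal groups we use the subgroup introduced in \cite{Wa}. For simple $A$, put
\[
 \bUs(E):=\begin{cases}
 \{(g,\delta)\in\oO(E)\times\{\pm1\}\mid\det g=\delta^{\lceil n/2\rceil}\}&\text{in the orthogonal type},\\
 \bU(E)&\text{otherwise}.
 \end{cases}
\]
The character $\chi$ is nontrivial on this group. This is clear in the orthogonal type. In the unitary type, apply $\tau$ to the coordinates in an orthogonal basis, and in the symplectic type, interchange the two halves of a symplectic basis. In general, $A=\prod_jA_j$ with $A_j$ simple, and $E=\prod_jE_j$ accordingly. We then let $\bUs(E)\subset\bU(E)$ be the fiber product of the groups $\bUs(E_j)$ over $\{\pm1\}$. The kernel of $\chi$ on $\bUs(E)$ is denoted by $\oUs(E)$.

The linear form of Theorem \ref{thmA}, proved in Sections \ref{sec:trace}--\ref{sec:reduction}, is as follows.

\begin{thm}\label{liealg}
For the action of $\bUs(E)$, we have $C^{-\infty}_\chi(\fu(E)\times E)=0$.
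\end{thm}

If the theorem holds for all the simple factors $E_j$, then it holds for $E$. Indeed, by Lemma \ref{param}(a), a $\oUs(E)$-invariant generalized function is then invariant under each $\bUs(E_j)$, acting on the $j$-th factor alone.

\section{The Weyl algebra and a trace identity}\label{sec:trace}

In this section and the next, $A$ is simple and $n\geq1$. Put
\[
 \fs:=\{x\in\fu(E)\mid\tr_Ax=0\},\qquad X:=\fs\times E.
\]
Then $\fu(E)=\fz\oplus\fs$, and $\bU(E)$ acts trivially on $\fz$. A subscript $\C$ will mean extension of scalars from $\K$ to $\C$. Let $V=\C^n$ be the space of column vectors and $V^*$ the space of row vectors. We attach to every point of $E_\C$ a column $v$ and a row $\varphi$, as follows.
\begin{itemize}
\item In the unitary type, $E_\C=V\oplus V^*$ consists of all pairs $(v,\varphi)$, and its form is
\[
 \big((v,\varphi),(v',\varphi')\big)\mapsto(\varphi'v,\varphi v')\in A_\C=\C\times\C.
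\]
We put $\bG=\GL(V)$.
\item In the other two types, $E_\C=V$, and we put $\varphi=\la v,\cdot\,\ra$. Thus $(v_i)$ and $(\varphi_i)$ are two linear coordinate systems on the same space. We put $\bG=\oO(V)$ or $\Sp(V)$.
\end{itemize}
In all cases $\fu(E)_\C$ is the Lie algebra $\fg\subset\End(V)$ of $\bG$, and $\fs_\C=\fg\cap\mathfrak{sl}(V)$. Equip $\fg$ with the form $B(\xi,\eta)=\tr(\xi\eta)$ in the unitary type, and $B(\xi,\eta)=\frac12\tr(\xi\eta)$ otherwise. Choose an orthonormal basis $(\xi_\alpha)$ of $\fs_\C$, with coordinates $x_\alpha$ and partial derivatives $\partial_\alpha$.

Let $D$ be the algebra of polynomial differential operators on the complex vector space $X_\C$. Differentiating the action of $\bG$ on polynomials gives a Lie algebra homomorphism $\mu=\mu_\fs+\mu_E:\fg\to D$, where $\mu_\fs(\xi)$ and $\mu_E(\xi)$ are minus the linear vector fields defined by $\xi$ on the two factors. In this way every $D$-module is a $\fg$-module.

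\begin{prp}\label{trace}
Let $M$ be a $D$-module. If $N_0:=M^\fg$ and $N_1:=(M\otimes V)^\fg$ are both finite dimensional, then $N_0=0$.
\end{prp}

For the proof, consider the following matrices with entries in $D$:
\begin{align*}
 &\bx=\sum_\alpha x_\alpha\otimes\xi_\alpha,&&\by=\sum_\alpha\partial_\alpha\otimes\xi_\alpha&&\text{(square matrices)},\\
 &\bp=(v_i),&&\bp'=(\partial/\partial\varphi_i)&&\text{(columns)},\\
 &\bq=(\varphi_i),&&\bq'=(\partial/\partial v_i)&&\text{(rows)}.
\end{align*}
Each of them is $\bG$-invariant as a tensor. They therefore define linear maps
\[
 \bx,\by:N_1\to N_1,\qquad\bp,\bp':N_0\to N_1,\qquad\bq,\bq':N_1\to N_0.
\]
Put
\[
 R:=\bp\bq'-\bp'\bq+1,\qquad\text{so that}\qquad
 R_{ij}=v_i\frac{\partial}{\partial v_j}-\varphi_j\frac{\partial}{\partial\varphi_i}.
\]

\begin{lem}\label{moment}
The matrix $R$ lies in $D\otimes\fg$, and for $\xi\in\fg$,
\[
 \mu_\fs(\xi)=\sum_{\alpha,\beta}B(\xi,[\xi_\beta,\xi_\alpha])\,x_\alpha\partial_\beta,\qquad
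 \mu_E(\xi)=-B(\xi,R).
\]
\end{lem}

\begin{proof}
By definition $\mu_\fs(\xi)=-\sum_\beta B([\xi,x],\xi_\beta)\partial_\beta$, and the first formula follows from the invariance of $B$. For any $\xi\in\End(V)$,
\[
 \tr(\xi R)=\sum_j(\xi v)_j\frac{\partial}{\partial v_j}-\sum_i(\varphi\xi)_i\frac{\partial}{\partial\varphi_i}.
\]
In the unitary type this is $-\mu_E(\xi)$. In the other types $\varphi\xi=\la\xi^*v,\cdot\,\ra$, where $\xi^*$ is the adjoint of $\xi$, so $\tr(\xi R)$ is the vector field $v\mapsto(\xi-\xi^*)v$. It equals $-2\mu_E(\xi)$ for $\xi\in\fg$. It vanishes for self-adjoint $\xi$, and these form the orthogonal complement of $\fg$ for the trace form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
Since $\partial_\beta x_\alpha=x_\alpha\partial_\beta+\delta_{\alpha\beta}$, Lemma \ref{moment} gives
\[
 [\by,\bx]=\sum_\alpha1\otimes\xi_\alpha^2+\sum_{\alpha,\beta}x_\alpha\partial_\beta\otimes[\xi_\beta,\xi_\alpha]
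 =\sum_\alpha(1\otimes\xi_\alpha)\big(1\otimes\xi_\alpha+\mu_\fs(\xi_\alpha)\otimes1\big).
\]
On $N_1$, the last factor acts as $-\mu_E(\xi_\alpha)\otimes1=B(\xi_\alpha,R)\otimes1$. So $[\by,\bx]$ acts on $N_1$ as the orthogonal projection of $R$ to $D\otimes\fs_\C$, which is $R-r/n$ with $r:=\sum_iR_{ii}$.

In the orthogonal and symplectic types $r=0$, and we put $\theta=0$. In the unitary type $r=-\mu(1_V)$, and we put $\theta=1$. In both cases $r$ acts by $0$ on $N_0$ and by $\theta$ on $N_1$. Hence
\begin{align*}
 [\by,\bx]&=\bp\bq'-\bp'\bq+1-\theta/n&&\text{on }N_1,\\
 \bq'\bp-\bq\bp'&=\sum_i\Big(\frac{\partial}{\partial v_i}v_i-\varphi_i\frac{\partial}{\partial\varphi_i}\Big)=n+r=n&&\text{on }N_0.
\end{align*}
The trace of $\bp\bq'-\bp'\bq$ on $N_1$ equals the trace of $\bq'\bp-\bq\bp'$ on $N_0$. Therefore
\[
 0=\Tr_{N_1}[\by,\bx]=n\dim N_0+(1-\theta/n)\dim N_1.
\]
Both terms are nonnegative, so $N_0=0$.
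\end{proof}

\section{Fourier transform and finite multiplicities}\label{sec:finite}

The algebra $D$ acts on $C^{-\xi}(X)$, by holomorphic differential operators if $\K=\C$. Every $\oUs(E)$-invariant $f$ is annihilated by $\mu(\fg)$. (If $\K=\C$, use invariance under both $\xi$ and $\ii\,\xi$ to separate the holomorphic part of the vector field.)

Put $\mathbf e(a):=\exp(\ii\,\tr_{\K/\R}a)$ for $a\in\K$. The forms $B$ on $\fs$ and $\beta:=\tr_{A/\K}\la\,,\ra$ on $E$ are $\K$-valued and nondegenerate. Let $\CF_\fs$ and $\CF_E$ be the partial Fourier transforms on $C^{-\xi}(X)$ with kernels $\mathbf e(B(\cdot,\cdot))$ and $\mathbf e(\beta(\cdot,\cdot))$, the integration being over the second argument. For $f\in C^{-\xi}(X)$ and $t\in\R$, write
\[
 f_t:=\CF_\fs\big(\mathbf e(tB(x,x)/2)\,f\big).
\]
Integration by parts gives
\begin{equation}\label{fourier}
\begin{gathered}
 x_\alpha f_t=\ii\,\big((\partial_\alpha+\ii\,t\,x_\alpha)f\big)_t,\\
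 \varphi_i\,\CF_Ef=\ii\,\CF_E(\partial f/\partial v_i),\qquad
 v_i\,\CF_Ef=\epsilon\ii\,\CF_E(\partial f/\partial\varphi_i).
\end{gathered}
\end{equation}
Define the null cone of $X$ by
\[
 \CZ:=\{(x,u)\in\fs\times E\mid x\text{ is nilpotent and }\la x^ku,u\ra=0\text{ for all }k\geq0\}.
\]
This section is devoted to the following uncertainty principle.

\begin{thm}\label{uncertainty}
Let $f\in C^{-\xi}(X)$ be annihilated by $\mu(\fg)$. If $f_t$ and $\CF_Ef_t$ are supported in $\CZ$ for all $t\in\R$, then $f=0$.
\end{thm}

We begin with the lemma on matrices. The second step of its proof is the well-known argument for commutators of rank one (cf.\ \cite[Chapter 2]{Na}).

\begin{lem}\label{words}
Let $x,y\in\End(V)$, $p,p'\in V$ and $q,q'\in V^*$. Assume that
\begin{equation}\label{adhm}
 [y,x]=pq'-p'q,
\end{equation}
and that for all $t\in\C$ and $k\geq0$,
\begin{equation}\label{pencil}
 \tr\,(y+tx)^{k+1}=q(y+tx)^kp=q'(y+tx)^kp'=0.
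\end{equation}
Then $qwp=q'wp'=q'wp=qwp'=0$ for every word $w$ in $x$ and $y$, and $\tr w=0$ for every nonempty word.
\end{lem}

\begin{proof}
Interchanging two adjacent distinct letters of a word changes it by
\[
 \pm\, w_1(pq'-p'q)w_2,
\]
where $w_1$ and $w_2$ are shorter words. We use this three times.

First we show that $qwp=0$, by induction on the length of $w$. An interchange alters $qwp$ by $\pm\big((qw_1p)(q'w_2p)-(qw_1p')(qw_2p)\big)$, which is zero by induction. Thus $qwp$ does not depend on the order of the letters. A positive multiple of it is therefore a coefficient of the polynomial $t\mapsto q(y+tx)^kp$, and so it vanishes.

Next we show that $q'wp=0$, again by induction. An interchange alters $q'wp$ by $\pm\big((q'w_1p)(q'w_2p)-(q'w_1p')(qw_2p)\big)=0$, so the order of the letters is again irrelevant. Let $U$ be the span of all words applied to $p$. It is stable under $x$ and $y$, and $q|_U=0$ by the first step. Hence $[y,x]=pq'$ on $U$. If $w$ has $j$ letters $x$ and $l$ letters $y$, then
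\[
 0=\tr_U\big([y,x^{j+1}]\,y^l\big)=\sum_{i=0}^jq'x^{j-i}y^lx^ip=(j+1)\,q'wp.
\]

The hypotheses are preserved if we replace $x$ by $-x$ and exchange $(p,q)$ with $(p',q')$. So $q'wp'=qwp'=0$ as well.

Finally, an interchange alters $\tr w$ by $\pm(q'w_2w_1p-qw_2w_1p')=0$. Thus a positive multiple of $\tr w$ is a coefficient of $t\mapsto\tr\,(y+tx)^{k+1}$ for some $k\geq0$, and it vanishes.
\end{proof}

Filter $D$ by total degree in the coordinates and the derivatives. Then $\gr D=\C[W]$, where $W=X_\C\times X_\C^*$. The symbols of $\bx,\by,\bp,\bp',\bq,\bq'$ identify $W$, equivariantly for $\bG$, with the space of tuples
\[
 (x,y,p,p',q,q')\in\fs_\C^2\times V^2\times(V^*)^2.
\]
These are arbitrary in the unitary type, and are subject to $q=\la p,\cdot\,\ra$ and $q'=\la\,\cdot\,,p'\ra$ in the other types. We recall two classical theorems.
\begin{enumerate}
\item[(I)] The algebra $\C[W]^{\bG}$ is generated by the functions $\tr w$, $qwp$, $q'wp'$, $q'wp$ and $qwp'$, where $w$ runs over the words in $x$ and $y$. This is the first fundamental theorem for $\GL$, $\oO$ and $\Sp$ \cite{We,Pr}: invariants of tensors are combinations of complete contractions.
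\item[(II)] The algebra $\C[W]^{\bG}$ is finitely generated, and $(\C[W]\otimes L)^\fg$ is a finitely generated module over it for every finite dimensional rational representation $L$ of $\bG$. This is Hilbert's finiteness theorem for covariants \cite[\S3]{PV}, applied to $L\otimes\C[\bG/\bG^\circ]$, where $\bG^\circ$ is the identity component.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{uncertainty}]
Let $M:=Df$. Let $I\subset\C[W]$ be the ideal spanned by the symbols of the operators that annihilate $f$, so that $\gr M=\C[W]/I$. Let $Z\subset W$ be the zero set of $I$. Since $\mu(\fg)f=0$, Lemma \ref{moment} shows that \eqref{adhm} holds on $Z$.

A tempered generalized function has finite order. It is therefore annihilated by a power of any polynomial that vanishes on its support \cite[Theorem 2.3.3]{Ho}. The polynomials $\tr x^{k+1}$ and $\varphi x^kv$ vanish on $\CZ$. Apply a power of each of them to $f_t$, and a power of the second to $\CF_Ef_t$. By \eqref{fourier}, we find that $f$ is annihilated by a power of each of the operators
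\[
 \tr\,(\by+\ii\,t\bx)^{k+1},\qquad
 \bq(\by+\ii\,t\bx)^k\bp,\qquad
 \bq'(\by+\ii\,t\bx)^k\bp'.
\]
Taking symbols, we get \eqref{pencil} on $Z$ for purely imaginary $t$, and hence for all $t\in\C$.

By Lemma \ref{words} and (I), every homogeneous invariant of positive degree vanishes on $Z$. By the Nullstellensatz and (II), the ideal $I\cap\C[W]^{\bG}$ has finite codimension in $\C[W]^{\bG}$.

For $d\in D$ we have $\mu(\xi)df=[\mu(\xi),d]f$. So the $\fg$-module $M$ is a quotient of $D$ with the adjoint action. This action comes from a rational action of the reductive group $\bG^\circ$, and is therefore completely reducible. It follows that $M\cong\C[W]/I$ as $\fg$-modules, and that $((\C[W]/I)\otimes L)^\fg$ is a quotient of $(\C[W]\otimes L)^\fg$. By (II), this quotient is finitely generated over the finite dimensional algebra $\C[W]^{\bG}/(I\cap\C[W]^{\bG})$. Thus $(M\otimes L)^\fg$ is finite dimensional for every $L$. Taking $L=\C$ and $L=V$, we conclude from Proposition \ref{trace} that $M^\fg=0$. But $f\in M^\fg$.
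\end{proof}

\section{Reduction to the null cone and proof of Theorem \ref{liealg}}\label{sec:reduction}

Let $A$ be simple. We carry out Harish-Chandra descent for the Lie algebra and the group together. Let $(\Gamma,Y)$ be one of the pairs
\begin{equation}\label{three}
 (\bUs(E),\fu(E)),\qquad(\bUs(E),\oUs(E)),\qquad(\bU(E),\oU(E)),
\end{equation}
and let $z\in Y$ be semisimple. The algebra $A_z:=A[z]\subset\End_A(E)$ is commutative and semisimple. It is stable under taking adjoints, and this extends $\tau$ to $A_z$. Let $E_z$ be $E$, regarded as an $\epsilon$-Hermitian $A_z$-module by means of the form determined by
\[
 \tr_{A_z/\R}\big(a\la u,v\ra_z\big)=\tr_{A/\R}\la au,v\ra,\qquad a\in A_z.
\]
Then $\bU(E_z)$ is the stabilizer of $z$ in $\bU(E)$, and $\fu(E_z)$ is the centralizer of $z$ in $\fu(E)$.

\begin{lem}\label{descent}
If Theorem \ref{liealg} holds for $E_z$, then every $f\in C^{-\infty}_\chi(Y\times E)$ vanishes near each point $(x,v)$ such that $x$ has semisimple part $z$.
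\end{lem}

\begin{proof}
We first check that $\bUs(E_z)\subset\Gamma$. This is obvious unless $E$ is of orthogonal type and $\Gamma=\bUs(E)$. In that case let $(g,\delta)\in\bUs(E_z)$, and let $E_j$ be a simple factor of $E_z$, of dimension $m_j$ over $\K$. We claim that
\[
 \det\nolimits_\K(g|_{E_j})=\delta^{\lceil m_j/2\rceil}.
\]
If $\tau$ is trivial on $A_j$, then $z$ acts on $E_j$ by $0$, $1$ or $-1$. So $A_j=\K$, and the claim holds by definition. Otherwise $\tau$ permutes the $\K$-algebra homomorphisms $A_j\to\C$ without fixed points. Grouping their eigenspaces, we write $E_j\otimes_\K\C$ as the sum of two totally isotropic subspaces, which the isometry $g$ preserves if $\delta=1$ and interchanges if $\delta=-1$. This proves the claim. If $z\in\SO(E)$, the same argument shows that $z$ has determinant $1$ on the factors of the second kind, so that its $(-1)$-eigenspace has even dimension. Hence, for $Y=\fu(E)$ as well as for $Y=\SO(E)$, at most one $m_j$ is odd. It follows that $\det g=\delta^{\lceil n/2\rceil}$, as required.

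Let $\fm$ be the orthogonal complement of $\fu(E_z)$ in $\fu(E)$ for the real trace form. For $y\in\fu(E_z)$, put
\[
 \iota(y):=z+y,\qquad J(y):=\det\big(\ad\iota(y)|_\fm\big)
\]
if $Y=\fu(E)$, and otherwise put
\[
 \iota(y):=z\exp y,\qquad
 J(y):=\det\big((1-\Ad\iota(y))|_\fm\big)\,\det\Big(\frac{1-e^{-\ad y}}{\ad y}\Big|_{\fu(E_z)}\Big).
\]
The map $\iota$ is $\bUs(E_z)$-equivariant. The function $J$ is $\bUs(E_z)$-invariant, because an element with $\delta=-1$ replaces each operator in these formulas by a conjugate of its transpose. Moreover $J(y)\neq0$ for nilpotent $y$, and the map
\[
 \Gamma\times\{J\neq0\}\times E\to Y\times E,\qquad(\gamma,y,v)\mapsto\gamma\cdot(\iota(y),v),
\]
is a submersion. Every $x$ with semisimple part $z$ equals $\iota(y)$ for a nilpotent $y$. Now apply Lemmas \ref{param}(b) and \ref{slice}.
\end{proof}

Next suppose that $\epsilon=1$ and that $v_0\in E$ satisfies $\la v_0,v_0\ra\neq0$. This number lies in $\K^\times$, so $E=E'\oplus Av_0$ with $E':=v_0^\perp$. Send $(g',\delta)\in\bU(E')$ to $(g,\delta)$, where $g=\delta g'$ on $E'$, and $g(av_0)$ is $av_0$ if $\delta=1$ and $-a^\tau v_0$ if $\delta=-1$. This identifies $\bU(E')$ with the stabilizer of $v_0$ in $\bU(E)$. It also identifies $\bUs(E')$ with the stabilizer in $\bUs(E)$, since in the orthogonal type $\det g=\delta^n\det g'$ and $n=\lceil n/2\rceil+\lceil(n-1)/2\rceil$. For $x\in\fu(E)$, let $x'$ be its $(E',E')$-block, and write $xv_0=v'+av_0$. Then $x\mapsto(x',v',a)$ is a $\bU(E')$-equivariant isomorphism
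\begin{equation}\label{block}
 \fu(E)\cong\fu(E')\times E'\times\fz,
\end{equation}
with trivial action on $\fz$. In particular $\fu(E)v_0=E'\oplus\fz v_0$, and hence
\begin{equation}\label{transverse}
 E=\fu(E)v_0\oplus\K v_0.
\end{equation}

We prove Theorem \ref{liealg} for simple $A$ by induction on the rank $n$, for all types at once. The case $n=0$ is trivial. So let $n\geq1$, and assume the theorem in all smaller ranks.

\begin{prp}\label{support}
Every element of $C^{-\infty}_\chi(X)$ is supported in $\CZ$.
\end{prp}

\begin{proof}
Let $S\subset\fu(E)\times E$ be the union of the supports of all elements of $C^{-\infty}_\chi(\fu(E)\times E)$, and let $\CN\subset\fs$ be the set of nilpotent elements.

Suppose that $z\in\fu(E)$ is semisimple and $z\notin\fz$. The algebra $A$ embeds in each simple factor $A_j$ of $A_z$. If $E_j$ had rank at least $n$, counting dimensions would give $E_j=E$ and $A_j=A$, and so $z\in\fz$. Thus all simple factors of $E_z$ have rank less than $n$, and Lemma \ref{descent} yields
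\begin{equation}\label{Snil}
 S\subset(\fz+\CN)\times E.
\end{equation}

We claim that $\la v,v\ra=0$ for all $(x,v)\in S$. This is automatic in the symplectic type. Let $\epsilon=1$ and $\la v_0,v_0\ra\neq0$. By \eqref{transverse}, Lemma \ref{slice} applies to $\Gamma'=\bUs(E')$ and the inclusion of $Y'=\fu(E)\times\K^\times v_0$. By \eqref{block}, the induction hypothesis and Lemma \ref{param}(a), we have $C^{-\infty}_\chi(Y')=0$. So $S$ does not meet $\fu(E)\times\{v_0\}$, which proves the claim.

It remains to show that $\la x^kv,v\ra=0$ for $k\geq1$, whenever $(x,v)\in S$ and $x\in\CN$. We use a variant of the automorphisms of \cite{AGRS}. Define $P_v\in\End_A(E)$ by $P_vu=\la u,v\ra v$. Its adjoint is $\epsilon P_v$, and $\tr_A(P_vx^k)=\la x^kv,v\ra$. For $(g,\delta)\in\bU(E)$, the operator $gP_vg^{-1}$ equals $P_{gv}$ if $\delta=1$ and $\epsilon P_{gv}$ if $\delta=-1$. Consequently, if we put
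\[
 x_t:=\begin{cases}e^{tP_v}\,x\,e^{tP_v}&\text{if }\epsilon=1,\\ x+tP_v&\text{if }\epsilon=-1,\end{cases}\qquad t\in\R,
\]
then $(x,v)\mapsto(x_t,v)$ is a $\bU(E)$-equivariant diffeomorphism of $\fu(E)\times E$. It therefore preserves $S$.

Now let $(x,v)\in S$ with $x\in\CN$. Then $x_t\in\fz+\CN$ by \eqref{Snil}. In fact $x_t\in\CN$: if $\epsilon=1$ then $x_t$ is not invertible, and if $\epsilon=-1$ then $\fz=0$. So $\tr_Ax_t^k=0$ for all $t$ and all $k\geq1$. The derivative at $t=0$ is $2k\la x^kv,v\ra$ if $\epsilon=1$, and $k\la x^{k-1}v,v\ra$ if $\epsilon=-1$. We have thus shown that $S\cap X\subset\CZ$.

Finally, if $f\in C^{-\infty}_\chi(X)$, then $1\otimes f$ is $\chi$-equivariant on $\fz\times X=\fu(E)\times E$. Hence $f$ is supported in $S\cap X$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{liealg}]
The form $B$ on $\fs$ is $\bU(E)$-invariant. So is the form $\beta$ on $E$, except that in the symplectic type the elements $(g,-1)$ change its sign. In that case $\CF_E$ intertwines the actions of $(g,-1)$ and $(-g,-1)$, and both belong to $\bUs(E)$. Hence, in every type, the operators $f\mapsto f_t$ and $\CF_E$ preserve $C^{-\xi}_\chi(X)$. By Proposition \ref{support}, every element of this space satisfies the hypotheses of Theorem \ref{uncertainty}. So $C^{-\xi}_\chi(X)=0$.

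We now invoke the following case of \cite[Theorem 4.0.2]{AG09a}. Let a reductive algebraic group over $\R$, not necessarily connected, act on a smooth affine variety, and fix an algebraic character of its group of real points. If there is no nonzero equivariant tempered distribution on the real points of the variety, then there is no nonzero equivariant distribution at all. Since $\bUs(E)$ preserves Lebesgue measure on $X$, this gives $C^{-\infty}_\chi(X)=0$. By Lemma \ref{param}(a), the same is true for $\fz\times X=\fu(E)\times E$. This completes the induction. The case of arbitrary $A$ follows, as noted in Section \ref{sec:formulation}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:proofA}

Let $A$ be simple. Theorem \ref{liealg} is now available for every $E_z$, so Lemma \ref{descent} gives the group version at once.

\begin{thm}\label{group}
If $(\Gamma,Y)$ is the second or the third pair in \eqref{three}, then $C^{-\infty}_\chi(Y\times E)=0$.
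\end{thm}

\subsection*{Classical groups}
Every pair in \eqref{classical} is obtained as follows. Take $\epsilon=1$, let $(\Gamma,G)$ be the second or the third pair in \eqref{three}, and let $G'$ be the stabilizer in $G$ of a vector $v_0$ with $\la v_0,v_0\ra\neq0$. We saw that the stabilizer $\Gamma'$ of $v_0$ in $\Gamma$ is $\bUs(E')$ or $\bU(E')$. It therefore contains an element $(g,-1)$, and
\[
 \sigma(x):=gx^{-1}g^{-1}
\]
is a real algebraic anti-automorphism of $G$ preserving $G'$. We have to show that every $f\in C^{-\infty}(G)$ which is $\chi$-equivariant under $\Gamma'$ is zero.

The map $E\to\K$, $v\mapsto\la v,v\ra$, is $\Gamma$-invariant, and it is submersive along the level set of $v_0$. By \eqref{transverse}, every $\Gamma$-orbit in this level set is open in it, and hence also closed. So $\Sigma:=\Gamma\cdot v_0$ is a closed submanifold of $E$. It carries a $\Gamma$-invariant positive smooth measure, namely the quotient of the Lebesgue measures on $E$ and $\K$.

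The generalized function $\chi(\gamma)f(\gamma^{-1}\cdot x)$ on $G\times\Gamma$ is invariant under right translation of $\gamma$ by $\Gamma'$. It therefore descends to an element $F\in C^{-\infty}_\chi(G\times\Sigma)$. Multiply $F$ by the measure on $\Sigma$, push it forward to $G\times E$, and divide by Lebesgue measure on $E$. The result lies in $C^{-\infty}_\chi(G\times E)$, so it is zero by Theorem \ref{group}. Hence $F=0$ and $f=0$.

\subsection*{Jacobi groups}
Take $\epsilon=-1$, and let $\oH(E):=E\times\K$, with multiplication
\[
 (u,t)(u',t')=\big(u+u',\ t+t'+\tfrac12\la u,u'\ra-\tfrac12\la u',u\ra\big).
\]
The groups in \eqref{jacobi} are the groups $G=\oU(E)\ltimes\oH(E)$, and $G'=\oU(E)$. Write $(x,u,t)$ for the product $x\cdot(u,t)\in G$. Choose $(g,-1)\in\bU(E)$. Then $(x,u,t)\mapsto(gxg^{-1},gu,-t)$ is an automorphism of $G$. Composing it with inversion gives the real algebraic anti-automorphism
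\[
 \sigma(x,u,t):=(gx^{-1}g^{-1},\,-gxu,\,t),
\]
which preserves $G'$.

Let $f\in C^{-\infty}(G)$ be invariant under conjugation by $G'$. Then
\[
 f(hxh^{-1},hu,t)=f(x,u,t)
\]
as generalized functions of $(h,x,u,t)\in G'\times G$. The substitutions $h\mapsto hx$ and $u\mapsto xu$ are diffeomorphisms of $G'\times G$, and they have the same effect on the left hand side. Comparing the right hand sides, we obtain
\[
 f(x,xu,t)=f(x,u,t).
\]
On the other hand, Theorem \ref{group} and Lemma \ref{param}(a) give
\[
 f(gx^{-1}g^{-1},-gu,t)=f(x,u,t).
\]
Substituting $xu$ for $u$ here, we find that $f(\sigma(x,u,t))=f(x,xu,t)=f(x,u,t)$. This completes the proof of Theorem \ref{thmA}, and with it the proofs of Theorems \ref{thmB} and \ref{thmC}.

\end{document}
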